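\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dep}{depth}

\begin{document}

\title[The parametrized abstract Ellentuck theorem]
{A short proof of the parametrized abstract Ellentuck theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, directly from the axioms of a topological
Ramsey space, of Mijares' parametrization of the abstract Ellentuck
theorem by perfect sets. It uses one fusion lemma and a pigeonhole
principle for clopen sets, which is itself obtained from the fusion
lemma. The argument also avoids a step of the original proof which
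fails as stated.
\end{abstract}

\maketitle

\section{Introduction.}

Ellentuck \cite{Ell} showed that the completely Ramsey subsets of
$\N^{[\infty]}$, the space of infinite sets of natural numbers, are
exactly those with the Baire property in the exponential topology.
Miller and Todorcevic \cite{Mil} brought a real parameter into the
subject: every analytic subset of $2^{\infty}\times\N^{[\infty]}$
contains or misses a product $P\times A^{[\infty]}$, with $P$ a
perfect subset of the Cantor space $2^{\infty}$ and $A$ infinite.
Pawlikowski \cite{Paw} then found the parametrized form of
Ellentuck's characterization.

Following Carlson and Simpson \cite{CaS}, Todorcevic \cite{Tod} gave
axioms under which Ellentuck's theorem holds in an abstract space
$\cR$. The main theorem of Mijares \cite{Mij}, theorem \ref{main}
below, says that the same axioms yield Pawlikowski's theorem for
$2^{\infty}\times\cR$. The proof in \cite{Mij} sets up two
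combinatorial forcings, with a list of rules, a decision lemma and a
rejection lemma. From these it derives a parametrized Nash-Williams
theorem, which is then alternated with the decision lemma. Mijares
and Nieto \cite{MN} follow the same plan in a wider setting. We know
of no other proof from the axioms alone. Zheng \cite{Zhe} allows
infinite products of perfect sets, but assumes an additional
pigeonhole principle, which is verified for particular spaces.

The proof given here has two lemmas. The first is a fusion argument
which replaces arbitrary subsets of $2^{\infty}\times\cR$ by clopen
sets of parameters. The second is a pigeonhole principle for such
clopen sets. We need neither of the forcings, nor a Nash-Williams
theorem, and we quote no Ramsey theorem, not even the abstract
Ellentuck theorem. The second lemma also supplies a missing step: the
rejection lemma of \cite{Mij} and \cite{MN} keeps the perfect set
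fixed, and section \ref{example} shows that this is not always
possible.

Several ingredients are borrowed. Lemma \ref{fusion} is a form of the
simultaneous fusion used in \cite{Paw} and in the decision lemma of
\cite{Mij}; for the version without parameters see also
\cite[\S2]{Yun}. The scheme of deciding first and then applying a
pigeonhole principle to one-step extensions is that of Nash-Williams
\cite{Nas} and Galvin and Prikry \cite{GP}, and basing a
parametrization on a parametrized pigeonhole principle is the approach
of \cite{Zhe}. For $\N^{[\infty]}$, lemma \ref{pigeon} is a case of a
theorem of Mazurkiewicz \cite{Maz}. Its proof ends by taking the
closure of a countable set of parameters with a common witness, as
does Smythe's proof of \cite[Theorem 2.1]{Smy} for vector spaces.
Smythe extracts that set from an $\omega_1$-chain under almost
inclusion, a tool which the axioms do not provide. The point we add
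is that the fusion lemma already produces such a set.

\section{Topological Ramsey Spaces. Axioms and notation.}

We use the axioms in the form given in \cite{Mij}. Let $\leq$ be a
quasi order on a set $\cR$, let $p_n$, $n\in\N$, be functions on $\cR$
with ranges $\cP_n$, and put $\cP=\bigcup_n\cP_n$. For $a\in\cP$ and
$A\in\cR$ write
\[
[a,A]=\{B\leq A: a=p_n(B)\text{ for some }n\},\qquad
[n,A]=[p_n(A),A],
\]
and call $a$ \emph{compatible} with $A$ if $[a,A]\neq\emptyset$.

\begin{itemize}
\item[(A1)] $p_0(A)=\emptyset$ for all $A$.
\item[(A2)] The sequence $(p_n(A))_n$ determines $A$.
\item[(A3)] $p_n(A)=p_m(B)$ implies $n=m$ and $p_i(A)=p_i(B)$ for
$i<n$.
\item[(A4)] $\cP$ carries a quasi order $\leq_{fin}$ such that (i)
$A\leq B$ iff each $p_n(A)$ is $\leq_{fin}$ some $p_m(B)$, and (ii)
each element of $\cP$ has finitely many $\leq_{fin}$-predecessors.
\end{itemize}

Write $|a|=n$ if $a\in\cP_n$. For $a$ compatible with $A$, let
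$\dep_A(a)$ be the least $n$ with $a\leq_{fin}p_n(A)$, and put
\begin{align*}
\cP[a,A]&=\{p_n(C): C\in[a,A],\ n\geq|a|\},\\
\cP^+[a,A]&=\{p_{|a|+1}(C): C\in[a,A]\}.
\end{align*}
In the last two axioms $a$ is compatible with $A$ and $n=\dep_A(a)$.

\begin{itemize}
\item[(A5)] (i) $a$ is compatible with every $B\in[n,A]$. (ii) For
every $B\in[a,A]$ there is $A'\in[n,A]$ with $[a,A']\subseteq[a,B]$.
\item[(A6)] Every $\phi:\cP_{|a|+1}\to\{0,1\}$ is constant on
$\cP^+[a,B]$ for some $B\in[n,A]$.
\end{itemize}

Finally, $\cR$ is \emph{metrically closed} if
$\{(p_n(A))_n:A\in\cR\}$ is closed in $\cP^{\N}$, where $\cP$ is
discrete. We assume this and A1--A6 throughout, and record three
immediate consequences.

\begin{itemize}
\item[(F1)] If $C\in[a,A]$ and $n\geq|a|$, then
$C\in[n,C]\subseteq[a,A]$.
\item[(F2)] Let $B\in[n,A]$ and let $b$ be compatible with $B$. If $b$
has depth at most $n$ in one of $A$, $B$, it has the same depth in the
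other.
\item[(F3)] If $A_{n+1}\in[n,A_n]$ for all $n\geq m$, then the $A_n$
converge to some $B\in\bigcap_{n\geq m}[n,A_n]$.
\end{itemize}

The first two follow from A3 and the definitions. In (F3), each
$p_i(A_k)$ is eventually constant in $k$, so the limit $B$ exists in
$\cR$. Given $i$ and $n$, we have $p_i(B)=p_i(A_k)$ and $A_k\leq A_n$
for large $k$, so $B\leq A_n$ by A4(i).

\section{Proof of the parametrized theorem.}

Perfect sets are nonempty. We will often use that a nonempty
relatively clopen subset of a perfect set is perfect.

A \emph{box} is a product $P\times[a,A]$ with $P\subseteq2^{\infty}$
perfect and $[a,A]\neq\emptyset$; we regard $a$ and $A$ as part of the
data. A \emph{reduction} of it is a box $S\times[a,B]$, with the same
$a$, such that $S\subseteq P$ and $B\leq A$. By (F1) we can always
arrange $B\in[a,A]$, on replacing $B$ by an element of $[a,B]$.

In this language the definitions of \cite{Mij} read as follows. A set
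$\cX\subseteq2^{\infty}\times\cR$ is \emph{perfectly Ramsey} if every
box has a reduction which is contained in $\cX$ or disjoint from
$\cX$. It has the \emph{$\mathbb{P}\times Exp(\cR)$-Baire property} if
every box $P\times[a,A]$ includes a box $S\times[b,B]$, with $b$
arbitrary, which is contained in $\cX$ or disjoint from $\cX$. If the
disjoint alternative can always be achieved, $\cX$ is called
\emph{perfectly Ramsey null} in the first case and
\emph{$\mathbb{P}\times Exp(\cR)$-meager} in the second.

\begin{thm}[Mijares]\label{main}
Let $(\cR,\leq,(p_n)_n)$ be metrically closed and satisfy A1--A6, and
let $\cX\subseteq2^{\infty}\times\cR$. Then:
\begin{itemize}
\item[(a)] $\cX$ is perfectly Ramsey if and only if it has the
$\mathbb{P}\times Exp(\cR)$-Baire property.
\item[(b)] $\cX$ is perfectly Ramsey null if and only if it is
$\mathbb{P}\times Exp(\cR)$-meager.
\end{itemize}
\end{thm}

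This will follow at once from a dichotomy for arbitrary sets.

\begin{thm}\label{dich}
Let $\cX\subseteq2^{\infty}\times\cR$. Every box has a reduction which
either is contained in $\cX$ or includes no box contained in $\cX$.
\end{thm}

We begin with the two lemmas.

\begin{lem}[Fusion]\label{fusion}
Let $P\times[a,A]$ be a box and let
$\cY_b\subseteq2^{\infty}\times\cR$ for $b\in\cP[a,A]$. There are a
reduction $Q\times[a,B]$ and, for each $b\in\cP[a,B]$, a relatively
clopen, possibly empty, set $U_b\subseteq Q$ such that:
\begin{itemize}
\item[(i)] $U_b\times[b,B]\subseteq\cY_b$.
\item[(ii)] If a reduction $W\times[b,D]$ of $Q\times[b,B]$ is
contained in $\cY_b$, then $W\subseteq U_b$.
\item[(iii)] If every reduction of $P\times[b,A]$ has a further
reduction contained in $\cY_b$, then $Q\times[b,B]\subseteq\cY_b$.
\end{itemize}
\end{lem}

\begin{proof}
Let $m$ be the least value of $\dep_A$ on $\cP[a,A]$. For $n\geq m$ we
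define $A_n\in\cR$ and a finite family $\cV_n$ of disjoint perfect
sets, called pieces. Start with $A_m=A$ and $\cV_m=\{P\}$.

Given $A_n$ and $\cV_n$, let $L_n$ be the set of $b\in\cP[a,A_n]$ of
depth $n$ in $A_n$; it is finite by A4(ii). Replace each piece by two
disjoint perfect subsets of diameter at most $2^{-n}$, and put
$C=A_n$. Now run through the pairs $(V,b)$ with $V$ a piece and
$b\in L_n$, shrinking $V$ and $C$ as follows. We keep $C\in[n,A_n]$,
so by A5(i) and (F2), $b$ stays compatible with $C$ and of depth $n$
in $C$. If $V\times[b,C]$ has no reduction contained in $\cY_b$, do
nothing. Otherwise take such a reduction $V'\times[b,D]$ with
$D\in[b,C]$, use A5(ii) to get $C'\in[n,C]$ with
$[b,C']\subseteq[b,D]$, and replace $V,C$ by $V',C'$. Let $\cV_{n+1}$
consist of the final pieces and let $A_{n+1}$ be the final $C$. Then,
for $V\in\cV_{n+1}$ and $b\in L_n$,
\begin{equation}\label{decide}
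V\times[b,A_{n+1}]\text{ is contained in $\cY_b$ if one of its
reductions is.}
\end{equation}

The pieces form a Cantor scheme, so $Q=\bigcap_n\bigcup\cV_n$ is
perfect. Let $B$ be the limit of the $A_n$. As $B\in[m,A]$, A5(i)
makes some member of $\cP[a,A]$, and hence $a$, compatible with $B$.
So $Q\times[a,B]$ is a reduction of $P\times[a,A]$.

Let $b\in\cP[a,B]$ and $n=\dep_B(b)$. By (F2) and the choice of $m$ we
have $n\geq m$, and by (F2) again $b\in L_n$. The pieces in
$\cV_{n+1}$ cut $Q$ into relatively clopen sets. Put
\[
U_b=Q\cap\bigcup\{V\in\cV_{n+1}:V\times[b,A_{n+1}]\subseteq\cY_b\}.
\]
Then (i) holds because $B\leq A_{n+1}$. For (ii), if $V\in\cV_{n+1}$
meets $W$, then $(W\cap V)\times[b,D]$ is a reduction of
$V\times[b,A_{n+1}]$ contained in $\cY_b$, so $W\cap V\subseteq U_b$
by \eqref{decide}. Under the hypothesis of (iii) we have $U_b=Q$,
since otherwise $(Q\setminus U_b)\times[b,B]$ would have a reduction
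contained in $\cY_b$, against (ii). So (iii) follows from (i).
\end{proof}

\begin{lem}[Pigeonhole principle]\label{pigeon}
Let $P\times[a,A]$ be a box and let $Z_e\subseteq P$ be relatively
clopen for $e\in\cP^+[a,A]$. There is a reduction $S\times[a,C]$ such
that either $S\subseteq Z_e$ for all $e\in\cP^+[a,C]$, or
$S\cap Z_e=\emptyset$ for all $e\in\cP^+[a,C]$.
\end{lem}

\begin{proof}
For $C\in[a,A]$, let $K(C)$ be the set of $x\in P$ which lie in all or
in none of the sets $Z_e$, $e\in\cP^+[a,C]$. This set is closed, and
$K(C)\subseteq K(D)$ for $D\in[a,C]$. It suffices to find $C$ such
that $K(C)$ contains a perfect set $S_0$. For then we fix one
$e\in\cP^+[a,C]$ and take for $S$ a nonempty one of $S_0\cap Z_e$ and
$S_0\setminus Z_e$.

Call $(x,C)$ \emph{good} if $C\in[a,A]$ and $x\in K(C)$. Apply lemma
\ref{fusion}, with every $\cY_b$ the set of pairs which are not good,
to get $Q\times[a,B]$ and sets $U_b$. Then a good pair can always be
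moved a little:
\begin{itemize}
\item[$(*)$] If $(x,C)\in Q\times[a,B]$ is good and $n\geq|a|$, there
is a good $(y,D)\in Q\times[n,C]$ with $0<d(x,y)\leq2^{-n}$.
\end{itemize}
Here $d$ is the usual metric of $2^{\infty}$. To see this, put
$b=p_n(C)$. By (i), $x\notin U_b$. So there is a perfect
$W\subseteq Q\setminus U_b$ which omits $x$ and lies within $2^{-n}$
of $x$. By (ii), $W\times[b,C]$ contains a good pair.

Put $m=|a|$ and pick any $x_m\in Q$. Colour each $e$ according to
whether $x_m\in Z_e$. By A6, A5(i) and (F1) there is $C_m\in[a,B]$
with $x_m\in K(C_m)$. Fix integers $j(n)$, for $n\geq m$, with
$m\leq j(n)\leq n$ and such that each integer $\geq m$ occurs
infinitely often. Given $C_n\in[a,B]$ and
$x_m,\dots,x_n\in Q\cap K(C_n)$, apply $(*)$ to $(x_{j(n)},C_n)$ and
$n$, and call the resulting pair $(x_{n+1},C_{n+1})$. Since
$C_{n+1}\in[n,C_n]$, the earlier points remain in $K(C_{n+1})$.

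By (F3) the limit $C$ of the $C_n$ lies in every $[a,C_n]$, so $K(C)$
contains every $x_n$. By the choice of $j$, the set $\{x_n:n\geq m\}$
has no isolated points. Its closure is a perfect subset of $K(C)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{dich}]
Given $P\times[a,A]$, apply lemma \ref{fusion} with every $\cY_b=\cX$
to get $Q\times[a,B]$ and sets $U_b$. Below, (i) and (ii) refer to
this application. If $U_a\neq\emptyset$, then $U_a\times[a,B]$ is a
reduction contained in $\cX$. So assume $U_a=\emptyset$. For
$b\in\cP[a,B]$ put
\[
\cY'_b=\{(x,D)\in Q\times[b,B]:\
x\in U_{p_{|b|+1}(D)}\Rightarrow x\in U_b\}.
\]
By lemma \ref{pigeon}, every reduction of $Q\times[b,B]$ has a further
reduction $W\times[b,D]$ such that $W$ is disjoint from all, or
contained in all, of the sets $U_e$, $e\in\cP^+[b,D]$. In the second
case (i) gives
\[
W\times[b,D]\subseteq\bigcup_{e\in\cP^+[b,D]}U_e\times[e,B]
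\subseteq\cX,
\]
and so $W\subseteq U_b$ by (ii). In both cases
$W\times[b,D]\subseteq\cY'_b$.

Hence lemma \ref{fusion}(iii), applied to $Q\times[a,B]$ and the sets
$\cY'_b$, gives a reduction $S\times[a,C]$ with
$S\times[b,C]\subseteq\cY'_b$ for all $b\in\cP[a,C]$. As
$U_a=\emptyset$, induction on $|b|$ shows that
\begin{equation}\label{miss}
S\cap U_b=\emptyset\quad\text{for all }b\in\cP[a,C].
\end{equation}
Suppose that a box $W\times[e,E]\subseteq S\times[a,C]$ is contained
in $\cX$. Take $D\in[e,E]$ and $b=p_n(D)$ with $n\geq|a|,|e|$. Then
$b\in\cP[a,C]$, and $W\times[b,D]$ is a reduction of $Q\times[b,B]$
contained in $\cX$. By (ii), $W\subseteq S\cap U_b$, which contradicts
\eqref{miss}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
A box includes its reductions, which gives both implications from left
to right.

(a) Let $\cX$ have the $\mathbb{P}\times Exp(\cR)$-Baire property.
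Reduce a given box by theorem \ref{dich} for $\cX$, and reduce the
result by theorem \ref{dich} for the complement $\cX^c$. If the second
alternative held both times, the final box would include no box
contained in $\cX$ and none contained in $\cX^c$, contrary to the
hypothesis. So the final box is contained in $\cX$ or in $\cX^c$.

(b) Let $\cX$ be $\mathbb{P}\times Exp(\cR)$-meager. By (a), every box
has a reduction contained in $\cX$ or in $\cX^c$. This reduction
includes a box disjoint from $\cX$, so it is contained in $\cX^c$.
\end{proof}

\section{Some Consequences.}

For $\cR=\N^{[\infty]}$, theorem \ref{main} is Pawlikowski's theorem.
Its application to the spaces of block sequences $FIN_k^{[\infty]}$ is
described in \cite[\S4]{Mij}. Two other results of \cite{Mij} now need
no fusion of their own. The first is the parametrized Nash-Williams
theorem, in which we allow $m=0$ because $\cF$ may contain pairs
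$(t,\emptyset)$. We write $x|_k$ for the first $k$ terms of
$x\in2^{\infty}$.

\begin{cor}
Let $\cF\subseteq2^{<\infty}\times\cP$, let $P$ be perfect and let
$A\in\cR$. There are a perfect $S\subseteq P$ and $D\leq A$ such that
the statement ``$(x|_k,p_m(C))\in\cF$ for some $k,m\in\N$'' holds for
all, or for none, of the pairs $(x,C)$ with $x\in S$ and $C\leq D$.
\end{cor}

\begin{proof}
Apply theorem \ref{dich} to $P\times[\emptyset,A]$ and the set $\cX$
of pairs satisfying the statement. If the resulting reduction
$S\times[\emptyset,D]$ contains some $(x,C)\in\cX$, with witnesses $k$
and $m$, then it includes the box
$\{y\in S:y|_k=x|_k\}\times[m,C]\subseteq\cX$. So it is contained in
$\cX$.
\end{proof}

\begin{cor}
The union of a sequence $(\cX_n)_n$ of perfectly Ramsey null sets is
perfectly Ramsey null.
\end{cor}

\begin{proof}
Given $P\times[a,A]$, apply lemma \ref{fusion}(iii) with $\cY_b$ the
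complement of $\cX_0\cup\dots\cup\cX_{|b|}$. Each
$(x,C)\in Q\times[a,B]$ lies in $\cY_{p_n(C)}$ for all $n\geq|a|$, and
so in no $\cX_n$.
\end{proof}

\section{Why the Perfect Set Is Reduced Again.}\label{example}

In the proof of theorem \ref{dich} we passed from $Q$ to a smaller set
$S$ to obtain \eqref{miss}. The corresponding step in the earlier
proofs keeps $Q$ fixed; see the third lemma of \cite[\S3]{Mij} and
\cite[Lemma 4]{MN}, in the arXiv versions. That statement fails
already for $\cR=\N^{[\infty]}$. Let
\[
\cX=\{(x,A):x_i=0\text{ for all }i\leq\min A\},\qquad
Q=2^{\infty},\qquad B=\N,
\]
and for $u\in2^{<\infty}$ let $[u]$ be the set of $x\in2^{\infty}$
extending $u$. No box $W\times[\emptyset,D]$ is contained in $\cX$,
since $W$ could contain only the zero sequence. If $b\neq\emptyset$
and $|u|\geq\dep_B(b)=\max b+1$, then $[u]\times[b,B]$ is contained in
$\cX$ or disjoint from it. So, for the second forcing of \cite{Mij},
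$(Q,B)$ satisfies the conclusion of the decision lemma and rejects
$(\langle\,\rangle,\emptyset)$. The rejection lemma would give
$D\leq B$ such that $(Q,D)$ rejects every $(u,b)$ with $b$ compatible
with $D$ and $\dep_D(b)\leq|u|$. But if $k=\min D$ and $u$ consists of
$k+1$ zeros, then $\dep_D(\{k\})=1\leq|u|$ and
$[u]\times[\{k\},D]\subseteq\cX$, so $(u,\{k\})$ is accepted. Lemma
\ref{pigeon} provides the further reduction of $Q$ that is needed.

\end{document}
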